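\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Le}{\mathrm{Le}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sech}{\operatorname{sech}}

\title{KPP flames in arbitrary incompressible flows:\\ independence of the Lewis number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the thermo-diffusive KPP system in a bounded incompressible flow, which may depend on time and need not be shear, periodic or stationary. Without heat loss, we prove that for every Lewis number the temperature is everywhere comparable to the solution of the single KPP equation, up to a power of the time and of the flow amplitude. All other constants are independent of the flow. It follows that long-time burning rates and spreading shapes do not depend on the Lewis number. With heat loss, we locate the flame up to a logarithmic delay in flows without large-scale drift, and hence in every flow inside a cylinder. We also prove that the temperature is bounded uniformly in time, and we show that the power of time in the comparison cannot be removed.
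\end{abstract}

\section{Introduction and main results}\label{sec:intro}

A flow can greatly accelerate a flame, and for a single equation of the KPP type this effect is well understood. Spreading speeds exist in periodic media \cite{FG} and in large classes of random flows \cite{NX,ZZ}, the burning rate has been estimated in terms of the strength and geometry of the flow \cite{CKOR,NR}, and the leading order of the dynamics depends only on the linearized reaction \cite{Z}. However, the single equation is the special case $\Le=1$, $h=0$, $T+Y=1$ of the thermo-diffusive system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
T_t+u\cdot\nabla T=\Delta T+f(t,z,T)Y-h(t,z,T),\\[3pt]
Y_t+u\cdot\nabla Y=\Le^{-1}\Delta Y-f(t,z,T)Y,
\end{array}\right.
\end{equation}
where $T$ is the temperature, $Y$ the fuel concentration, $h$ the heat loss and $\Le>0$ the Lewis number. This system has no comparison principle, and the basic question is how much of the scalar theory remains true for it.

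Answers have been given for flows with a special structure. In shear flows, travelling fronts exist for every Lewis number, without loss \cite{HR2}, with loss on the boundary \cite{BHKR,HR1} and with loss inside the domain \cite{G}. The speed of solutions with slowly decaying initial data is found in \cite{BHKR,G}, and in \cite{GRV} for periodic flows. Kiselev and Ryzhik \cite{KR} proved that, in a periodic flow, the long-time burning rate is at most that of the case $\Le=1$. Without flow, spreading from localized data is treated in \cite{CQ}, and in \cite{DGM} for prey-predator systems. Some heterogeneous prey-predator systems have been reduced to a single equation by pointwise estimates \cite{DJ,J}, which rely on the regrowth of the prey. Fuel does not regrow, and the difficulty in \eqref{sys} is that a flow might carry burnt gas far ahead of the heat. We show here that, in the absence of loss, no incompressible flow does so.

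We work in $\Omega=\R^k_x\times\omega_y\subset\R^n$, where $1\le k\le n$ and $\omega$ is a smooth bounded domain of $\R^{n-k}$, with Neumann conditions for $T$ and $Y$. We write $z=(x,y)$. The case $k=1$ is the cylinder of \cite{G}, and $k=n$ is the whole space. The flow $u(t,z)$ is locally Lipschitz, and
\begin{equation}\label{flow}
\nabla\cdot u=0,\qquad u\text{ is tangent to }\partial\Omega,\qquad A:=1+\|u\|_\infty<+\infty .
\end{equation}
We assume that there are functions $p(t,z)$, $q(t,z)$ and constants $K\ge1$, $\alpha\in(0,1]$ such that, for all $T\geq 0$,
\begin{equation}\label{kpp}
\left\{\begin{array}{l}
\max\big(K^{-1}\min(T,1),\ pT-KT^{1+\alpha}\big)\le f\le pT,\\[3pt]
qT\le h\le\min\big(KT,\ qT+KT^{1+\alpha}\big),\\[3pt]
q\ge0,\qquad p\le K,\qquad r:=p-q\ge K^{-1}.
\end{array}\right.
\end{equation}
All these functions are locally H\"older continuous in $(t,z)$, and $f,h$ are locally Lipschitz in $T$, uniformly in $(t,z)$. The initial data are continuous, with
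\begin{equation}\label{data}
0\le T_0\le K,\qquad T_0\not\equiv0,\qquad 0\le Y_0\le1,\qquad 1-Y_0\le KT_0 .
\end{equation}
The last condition holds, for instance, if $Y_0=1$ or if $T_0+Y_0=1$. The Cauchy problem has a unique solution with $0\le Y\le1$ and $0\le T\le Ke^{Kt}$, and $T>0$ for $t>0$.

We compare it with the solution $\theta$ of the single equation
\begin{equation}\label{scalar}
\theta_t+u\cdot\nabla\theta=\Delta\theta+r\,\theta(1-\theta),\qquad \theta(0,\cdot)=T_0/K,
\end{equation}
with Neumann conditions. This problem does not involve the Lewis number. Let $d=\Le^{-1}$, and let $P^a_{s,t}$ be the evolution operator, from time $s$ to time $t$, of the passive equation $g_t+u\cdot\nabla g=a\Delta g$ with Neumann conditions. It preserves order, constants and integrals. Lastly, set
$$\Theta(t)=A\,(2+t).$$

Our main result will be proved in Sections \ref{sec:apriori} and \ref{sec:comparison}.

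\begin{theorem}\label{th:main}
There exist $C,c>0$, depending only on $\Omega$, $\Le$, $K$ and $\alpha$, such that the following hold in $\overline\Omega$ for all $t\ge1$.\\
$(a)$ Upper bounds. We have $T\le\Theta(t)^C\theta$ and $1-Y\le\Theta(t)^C\theta^c$.\\
$(b)$ Lower bound. If $h=0$, then $T\ge\Theta(t)^{-C}\theta$.\\
$(c)$ Consumption of the fuel. If $h=0$, then for all $\delta\in(0,1)$ and $\tau\ge1$,
\begin{align*}
1-Y(t+\tau)&\ge(1-\delta)\,P^d_{t,t+\tau}\,\theta(t)-\Theta(t+\tau)^Ce^{-c\delta\tau},\\
\theta(t+\tau)&\ge(1-\delta)\,P^1_{t,t+\tau}\big(1-Y(t)\big)-\Theta(t+\tau)^Ce^{-c\delta\tau}.
\end{align*}
\end{theorem}

Thus the gas which is burnt in one model is burnt in the other after a delay of order $\log(At)$. We draw two consequences.

\begin{corollary}\label{cor}
Assume that $h=0$.\\
$(a)$ Burning rate. Let $T_0$ be supported in $\{|x|\le R_0\}$, and let $B(t)=\int_\Omega(1-Y(t))$ and $\overline B(t)=\int_\Omega\theta(t)$. There is $C=C(\Omega,\Le,K,\alpha,R_0)$ such that, for $t\ge1$, $\delta\in(0,1)$ and $\tau\ge C\delta^{-1}\log(\Theta(t)/\delta)$,
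$$B(t+\tau)\ge(1-\delta)\overline B(t)-1,\qquad \overline B(t+\tau)\ge(1-\delta)B(t)-1 .$$
In particular, the lower and upper limits of $B(t)/t^k$ as $t\to+\infty$ are those of $\overline B(t)/t^k$, whatever the Lewis number.\\
$(b)$ Spreading shape. Let $O\subset(0,+\infty)\times\R^k$ be open, and let $\ell\in\{0,1\}$. If $\theta(t/\varepsilon,x/\varepsilon,y)\to\ell$ locally uniformly in $O\times\overline\omega$ as $\varepsilon\to0$, then the same is true of $1-Y$.
\end{corollary}

\begin{remark}\upshape
For data satisfying \eqref{data}, the inequality of \cite{KR} between the two burning rates is therefore an equality, and periodicity is not needed. Part (b) transfers to the system every spreading theorem known for \eqref{scalar} under \eqref{flow}--\eqref{kpp}, such as those of \cite{FG,NX,ZZ} when the flow is bounded and incompressible. Since the flow enters the delay only through $\log A$, the comparison remains useful for very strong flows.
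\end{remark}

With heat loss, the burnt gas cools down and part (b) of Theorem \ref{th:main} fails behind the flame. We can still locate the flame if the flow has no large-scale drift, in the sense that its first $k$ components $u^x$ satisfy
\begin{equation}\label{mean}
\lim_{R\to+\infty}\ \sup_{t\ge0,\ x_0\in\R^k}\ \Big|R^{-k}\int_{(x_0+[0,R]^k)\times\omega}u^x(t,z)\,dz\Big|=0 .
\end{equation}
This holds for spatially periodic flows with zero mean. If $k=1$, it is no restriction at all: the flux $\int_\omega u^x(t,x,y)\,dy$ does not depend on $x$, and it vanishes in the frame which moves with the mean velocity. Define the arrival time of the scalar flame by
$$\sigma(z)=\inf\{t\ge1:\ \theta(t,z)\ge1/2\}.$$
In Section \ref{sec:loss} we show that the flame of \eqref{sys} arrives at the same time, up to a logarithm.

\begin{theorem}\label{th:loss}
Assume \eqref{mean}. Then $\sigma$ is finite, and there exist $C,c>0$, which may depend on the flow, such that for all $t\ge2$ and $z\in\overline\Omega$:\\
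$(a)$ $T+(1-Y)\le t^Ce^{-c(\sigma(z)-t)}$;\\
$(b)$ $T\ge t^{-C}\theta$ if $t\le\sigma(z)$;\\
$(c)$ $1-Y\ge c$ if $t\ge\sigma(z)+C\log t$.
\end{theorem}

\begin{remark}\upshape
In a shear flow, this shows that steep initial data burn at the minimal speed, as conjectured in \cite{G}, under our hypotheses \eqref{kpp}--\eqref{data}. We do not cover growth rates $r$ that change sign, which are allowed in \cite{G}. We also leave open the lower bounds with heat loss when \eqref{mean} fails.
\end{remark}

Whether $T$ stays bounded is another old question, raised for flows in \cite{KR}. Without flow, a bound in $\log\log t$ was obtained in \cite{CX}, and uniform bounds, for more general reactions than ours, in \cite{LRR,W}. Section \ref{sec:bounded} gives the answer in every bounded flow, under the growth condition on $f$ used in \cite{G}.

\begin{theorem}\label{th:bounded}
If $f(t,z,T)\to+\infty$ as $T\to+\infty$, uniformly in $(t,z)$, then $T$ is bounded in $[0,+\infty)\times\overline\Omega$.
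\end{theorem}

Lastly, Section \ref{sec:sharp} shows that the power of $t$ in Theorem \ref{th:main}(b) cannot be replaced by a constant.

\begin{proposition}\label{pr:sharp}
There is an example with $\Omega=\R$, $h=0$ and $u$ constant, in which $\theta(t,0)\ge t^{-C_*}$ for large $t$ and some $C_*>0$, whereas for each $N\geq1$ we have $T(t,0)=O(t^{-N})$ as soon as $\Le\le1/(1024N)$.
\end{proposition}

The proof of Theorem \ref{th:main} rests on the integral of $(1-Y)^2T^{-b}$, for a small $b>0$. Incompressible transport conserves it, the two unequal diffusions together decrease it, and the reaction increases it by at most a multiple of the amount of fuel burnt. So burnt gas cannot be much colder than a negative power of $\Theta$. Functionals adapted to unequal diffusivities have long been used to bound $T$ from above \cite{HY,CX,KR}, and quotients of powers appear in the theory of the Gierer--Meinhardt system \cite{MT}. Here such a quotient bounds $T$ from below. The reduction to a single equation through a power-type inequality has a precedent in \cite{BHR}, and the sub-solution of Lemma \ref{lm:sub} is of the kind used in \cite{Z}.

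\section{A priori estimates}\label{sec:apriori}

\subsection{Notation and standard estimates}

We write $Z=1-Y$, $F=f(t,z,T)Y$ and $\cL_a=\partial_t+u\cdot\nabla-a\Delta$. All equations below carry Neumann conditions. We have $\cL_dZ=F\le KT$ and $\cL_1T=F-h$, and \eqref{kpp} gives
\begin{equation}\label{basic}
(r-KZ-2KT^\alpha)\,T\le\cL_1T\le rT,\qquad |\cL_1T|\le KT .
\end{equation}
The pair $(\theta,1-\theta)$ solves \eqref{sys} with $\Le=1$, $f=rT$ and $h=0$, and it satisfies \eqref{kpp}--\eqref{data}. So our lemmas also apply to this pair, which we call the scalar solution. Until further notice, $C$ and $c$ denote positive constants which depend only on $\Omega$, $d$, $K$ and $\alpha$.

Let $a\in\{1,d\}$. We use the Harnack inequality and the $W^{2,1}_p$ estimates up to the boundary (see \cite{L}) at scales below $1/A$, where the rescaled drift is bounded by $1$. They give the following. If $v\ge0$ solves $\cL_av=mv$ for $t>s_0$, with $|m|\le3K$, then
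\begin{equation}\label{harnack}
v(t,z')\le Cv(t+\varrho^2,z)\qquad\text{for }t\ge s_0+\tfrac12,\quad |z-z'|\le\varrho\le\tfrac1{2A}.
\end{equation}
If $|v|\le M$ and $|\cL_av|\le M$ for $s_0<t\le t_1$, then
\begin{equation}\label{reg}
|v(t,z)-v(s,z')|\le CAM\big(|z-z'|+|t-s|^{1/2}\big)\qquad\text{for }s,t\in[s_0+\tfrac12,t_1].
\end{equation}
Iterating \eqref{harnack} gives, with $C_A$ depending also on $A$,
\begin{equation}\label{chain}
v(s+R,z')\ge e^{-C_AR}\,v(s,z)\qquad\text{for }s\ge s_0+1,\quad R\ge1,\quad |x-x'|\le R,
\end{equation}
as well as the Gaussian lower bound (see \cite{A}) for the kernel $\Gamma$ of $P^a_{s,t}$:
\begin{equation}\label{gauss}
\Gamma(t,z;s,z')\ge\exp\Big(-C_A\Big(1+t-s+\frac{|z-z'|^2}{t-s}\Big)\Big).
\end{equation}
Lastly, since the functions $e^{\pm x_i+(A+a)t}$ are super-solutions,
\begin{equation}\label{speed}
\big(P^a_{s,t}\one_{\{|x'-x|\ge R\}}\big)(z)\le2k\,e^{(A+a)(t-s)-R/\sqrt k}.
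\end{equation}

We fix a final time $t_*\ge1$ and write $\Theta=\Theta(t_*)$. As $\Theta\ge3$, multiplicative constants can be absorbed in $\Theta^C$. For an arbitrary $x_0\in\R^k$, we use the weight
$$\phi(z)=\exp\big(-\Theta^{-1}\sqrt{1+|x-x_0|^2}\big),$$
which satisfies $|\nabla\phi|\le\phi/\Theta$, $|\Delta\phi|\le C\phi/\Theta$ and $\int\phi\le C\Theta^k$. Integrals are over $\Omega$ unless otherwise stated.

\subsection{A polynomial bound on temperature}

\begin{lemma}\label{lm:poly}
We have $\int_0^{t_*}\!\int F\phi\le C\Theta^k$, and $T\le\Theta^C$ in $[0,t_*]\times\overline\Omega$.
\end{lemma}
\textbf{Proof.} We integrate \eqref{sys} against $\phi$. By \eqref{flow} and since $A/\Theta=1/(2+t_*)$,
$$\frac{d}{dt}\int Y\phi\le\frac{C}{2+t_*}\int\phi-\int F\phi,\qquad \frac{d}{dt}\int T\phi\le\frac{C}{2+t_*}\int T\phi+\int F\phi .$$
The first inequality bounds $\int_0^{t_*+1}\!\int F\phi$ by $C\Theta^k$. The second then gives $\int T\phi\le C\Theta^k$ on $[0,t_*+1]$. For $t\ge1/2$, we take $x_0=x$ and $\varrho=1/(2A)$ in \eqref{harnack}, and get $T(t,z)\le CA^n\int T(t+\varrho^2)\phi\le\Theta^C$. For $t\le1/2$, we have $T\le Ke^K$. $\Box$

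\subsection{A weighted inequality}

Let
$$b=\frac{d}{2(1+d)^2}\le\frac18,\qquad \gamma=\frac b{n+2}.$$
The next lemma remains true for any smaller positive $b$. We may and do use the same $b$ for the scalar solution.

\begin{lemma}\label{lm:key}
Let $W$ and $V$ be bounded functions with $\inf V>0$, such that $G_1=\cL_dW$ and $G_2=\cL_1V$ are bounded. Then $\Phi=W_+^2V^{-b}$ satisfies
$$\frac d{dt}\int\Phi\phi\le\frac C{2+t_*}\int\Phi\phi+\int W_+V^{-b}\Big(2G_1-b\,\frac{W_+}{V}\,G_2\Big)\phi .$$
\end{lemma}
\textbf{Proof.} After the initial time, $W$ and $V$ are bounded in $W^{2,1}_p$ uniformly locally, for all $p<\infty$. Moreover $\Phi$ is a $C^{1,1}$ function of $(W,V)$. This justifies the following integrations by parts. By \eqref{flow}, transport contributes $\int\Phi\,u\cdot\nabla\phi\le(2+t_*)^{-1}\int\Phi\phi$. The sources give the last integral of the statement. On $\{W>0\}$, let $X=\nabla W/W$ and $X'=\nabla V/V$. Diffusion contributes
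$$-\int_{\{W>0\}}\Phi\Big[\big(2d|X|^2-2b(1+d)X\cdot X'+b(1+b)|X'|^2\big)\phi+(2dX-bX')\cdot\nabla\phi\Big].$$
By the choice of $b$, we have $2b(1+d)|X||X'|\le d|X|^2+\frac b2|X'|^2$. Also,
$$|(2dX-bX')\cdot\nabla\phi|\le\Big(d|X|^2+\frac b2|X'|^2+\frac{d+b}{\Theta^2}\Big)\phi .$$
So diffusion contributes at most $(d+b)\Theta^{-2}\int\Phi\phi$. $\Box$

\subsection{Burnt gas is not too cold}

\begin{lemma}\label{lm:cold}
Let $0\le s\le t_*-1$. Let $V$ be a bounded positive solution of $\cL_1V=mV$ on $(s,t_*]$, with $|m|\le3K$ and $mV\ge F$. Let $0\le g\le1$ solve $\cL_dg=0$ there, and assume that $W=Z-g$ satisfies $W(s)\le KV(s)$. Then
$$\int W_+^2V^{-b}\phi\le C\Theta^k\quad\text{on }(s,t_*],\qquad W\le\Theta^CV^\gamma\quad\text{on }[s+1,t_*]\times\overline\Omega .$$
\end{lemma}
\textbf{Proof.} We apply Lemma \ref{lm:key} to $W$ and $V_\varepsilon=V+\varepsilon$. Here $G_1=F\le G_2$, so the source term is at most
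$$F\,W_+V_\varepsilon^{-b}\,(2-bW_+/V_\varepsilon).$$
This is positive only where $V_\varepsilon>bW/2>0$, and there it is at most $2(2/b)^bF$, since $W\le1$. At time $s$, we have $W_+^2V_\varepsilon^{-b}\le K$. The first estimate follows from Gronwall's lemma and Lemma \ref{lm:poly}, after letting $\varepsilon\to0$.

Now let $t\ge s+1$ and assume that $\delta:=W(t,z)>0$. By Lemma \ref{lm:poly} and \eqref{reg}, there is $\varrho=\delta\Theta^{-C}\le1/(2A)$ such that $W(t-\varrho^2,\cdot)\ge\delta/2$ in $B_\varrho(z)\cap\Omega$. On the same set, $V(t-\varrho^2,\cdot)\le CV(t,z)$ by \eqref{harnack}. The first estimate, with $x_0=x$, gives $\delta^2\varrho^nV(t,z)^{-b}\le C\Theta^k$. Hence $\delta^{n+2}\le\Theta^CV(t,z)^b$. $\Box$

\medskip
If $h=0$, we can take $s=0$, $g=0$ and $V=T$, thanks to \eqref{data}. This gives
\begin{equation}\label{ZT}
\int Z^2T^{-b}\phi\le C\Theta^k\quad\text{on }(0,t_*],\qquad Z\le\Theta^CT^\gamma\quad\text{on }[1,t_*]\times\overline\Omega .
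\end{equation}
For a general loss, we can take $V=e^{K(t-s)}T$ and $g=P^d_{s,t}Z(s)$, which gives
\begin{equation}\label{ZTloss}
Z(t)\le P^d_{s,t}Z(s)+\Theta^C\big(e^{K(t-s)}T(t)\big)^\gamma\qquad\text{for }s+1\le t\le t_* .
\end{equation}
When $s=0$ we can take $g=0$ instead, and the first term on the right may be omitted.

\section{Comparison with the single equation}\label{sec:comparison}

This section contains the proofs of Theorem \ref{th:main} and Corollary \ref{cor}.

\subsection{Sub-solution for $T$}

\begin{lemma}\label{lm:sub}
Assume that $h=0$. Let $M\ge K$, and let $0\le v\le M$ satisfy $\cL_1v\le rv$ where $v>0$, and $v(0)\le KT_0$. Then $v\le M\Theta^CT$ in $[0,t_*]\times\overline\Omega$.
\end{lemma}
\textbf{Proof.} By \eqref{ZT}, there is $\varepsilon=\Theta^{-C}$ such that $KZ+2KT^\alpha\le1/t_*$ wherever $T\le\varepsilon$ and $1\le t\le t_*$. Let
$$w=\varepsilon M^{-1}e^{-K\min(t,1)-t/t_*}\,v,\qquad m=r-K\one_{\{t<1\}}-1/t_* .$$
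Then $w\le\varepsilon$ and $w(0)\le T_0$. On the set $\{w>T\}$, we have $\cL_1w\le mw$ and $\cL_1T\ge mT$. The latter follows from \eqref{basic} for $t>1$, and from $\cL_1T\ge0\ge mT$ for $t<1$. The maximum principle gives $w\le T$. $\Box$

\medskip
Taking $v=\theta$ proves part (b) of Theorem \ref{th:main}. Next, let $h$ be arbitrary. We apply Lemma \ref{lm:sub} to the scalar solution, with $v=T$, which is allowed by \eqref{basic} and Lemma \ref{lm:poly}. We get $T\le\Theta^{C_0}\theta$ on $[0,t_*]$ for some $C_0$. The function $V=Kt_*\Theta^{C_0}e^{t/t_*}\theta$ then satisfies $\cL_1V\ge V/t_*\ge KT\ge F$ and $Z(0)\le KV(0)$. Lemma \ref{lm:cold}, with $s=0$ and $g=0$, gives $Z\le\Theta^C\theta^\gamma$ on $[1,t_*]$. This proves part (a).

\subsection{Consumption of the fuel}

The same functional shows that gas which is not too cold burns quickly.

\begin{lemma}\label{lm:burn}
Let $1\le s\le t_*-1$ and $0\le g_0\le1$. Let $z\in\overline\Omega$, take $x_0=x$ in $\phi$, and set $J=\int g_0^2\,T(s)^{-b}\phi$. Then
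$$Z(t_*,z)\ge\eta\,\big(P^d_{s,t_*}g_0\big)(z)-\Theta^C\big(Je^{-\mu(t_*-s)}\big)^{1/(n+2)}$$
in each of the following cases:\\
$(i)$ $h=0$, $\eta=1-\delta$ and $\mu=b\delta/K$, for any $\delta\in(0,1)$;\\
$(ii)$ $h$ is arbitrary, $\eta=T_1/(4K^2)$ with $T_1=(8K^2)^{-1/\alpha}$, and $\mu=b/(2K)$.
\end{lemma}
\textbf{Proof.} We apply Lemma \ref{lm:key} to $W=\eta P^d_{s,t}g_0-Z$ and $V=T+\varepsilon e^t$. Here $G_1=-F$, and $G_2/V$ is a convex combination of $(F-h)/T$ and $1$. On $\{W>0\}$, we have $Z<\eta$ and $W\le\eta$, and the source term equals $-\Lambda\Phi$, where
$$\Lambda=\frac{2F}W+b\,\frac{G_2}V\ge\frac{2F}{\eta}+b\min\Big(\frac{F-h}T,1\Big).$$
We claim that $\Lambda\ge\mu$. In case (i), we have $F\ge\delta\min(T,1)/K$. So the second term is at least $\mu$ if $T\le1$, and the first is at least $\mu$ if $T\ge1$. In case (ii), if $T\le T_1$, then $(F-h)/T\ge1/(2K)$ by \eqref{basic}. If $T\ge T_1$, then $2F/\eta\ge8K(1-\eta)\ge6K$, while the second term is at least $-K$. The claim follows.

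Since $W_+(s)\le g_0$, Gronwall's lemma and the limit $\varepsilon\to0$ give
$$\int W_+^2(t_*)\,T(t_*)^{-b}\phi\le CJe^{-\mu(t_*-s)}.$$
Now $T\le\Theta^C$, and $W(t_*,\cdot)$ is Lipschitz with constant $\Theta^C$ by \eqref{reg}. As in Lemma \ref{lm:cold}, we deduce that $W_+(t_*,z)^{n+2}\le\Theta^CJe^{-\mu(t_*-s)}$. $\Box$

\medskip
We can now prove part (c) of Theorem \ref{th:main}. Let $h=0$, $s=t$ and $t_*=t+\tau$. For $g_0=\theta(t)$, part (b) gives $J\le\Theta^C\int\theta^{2-b}\phi\le\Theta^C$, and Lemma \ref{lm:burn}(i) is the first inequality. For the second, we apply Lemma \ref{lm:burn}(i) to the scalar solution, with $g_0=Z(t)$. By part (a) and \eqref{ZT},
$$J=\int Z^2\theta^{-b}\phi\le\Theta^C\int Z^2T^{-b}\phi\le\Theta^C .$$
This completes the proof of Theorem \ref{th:main}. $\Box$

\subsection{Proof of Corollary \ref{cor}}

(a) For every unit vector $\xi$, the function $Ke^{R_0+(A+d+K+1)t-\xi\cdot x}$ is a super-solution for $T$ and $\theta$, hence for $Z$, and also for the two passive equations. Let $\Theta=\Theta(t+\tau)$. Then $P^d_{t,t+\tau}\theta(t)$ and $P^1_{t,t+\tau}Z(t)$ have integrals at most $1/2$ over $\{|x|\ge C\Theta\}$. We integrate Theorem \ref{th:main}(c) over $\{|x|\le C\Theta\}$. As the passive evolutions preserve integrals, we get
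$$B(t+\tau)\ge(1-\delta)\overline B(t)-\tfrac12-\Theta^Ce^{-c\delta\tau},$$
and the same with $B$ and $\overline B$ exchanged. Since $\Theta\le(1+\tau)\Theta(t)$, the last term is at most $1/2$ for the stated values of $\tau$. To compare the limits, take $\tau=\sqrt t$, let $t\to+\infty$, and then let $\delta\to0$.

(b) Here constants may depend on $A$ and on a compact subset of $O$. If $\ell=1$, the conclusion follows from Theorem \ref{th:main}(c) with $\tau=\varepsilon^{-1/2}$, and from \eqref{speed}.

Let $\ell=0$. Assume by contradiction that, along a sequence $\varepsilon\to0$, there are points with $Z(t,z)\ge\delta>0$ and $(\varepsilon t,\varepsilon x)$ in a compact subset of $O$. By Theorem \ref{th:main}(a), $\theta(t,z)\ge\varepsilon^C$. Let $R=|\log\varepsilon|$ and $E=\{|x'-x|\le R\}$. By \eqref{chain}, $\theta(t+R,\cdot)\ge\varepsilon^{C}$ in $E$, with a larger $C$. We apply Lemma \ref{lm:burn}(i) to the scalar solution, with $g_0=\one_E$ and $\eta=1/2$. For a large constant $C'$, we get, at time $t'=t+R+C'R$,
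$$\theta(t',\cdot)\ge\tfrac12P^1_{t+R,t'}\one_E-\varepsilon .$$
The function $P^1_{t+R,t'}\one_E$ has integral $|E|$. By \eqref{speed}, at least half of it lies in $\{|x'-x|\le C''R\}$. So $\theta(t',\cdot)\ge c$ at some point of this set. As $\varepsilon R\to0$, this contradicts the assumption on $\theta$. $\Box$

\section{Propagation with heat loss}\label{sec:loss}

Here we prove Theorem \ref{th:loss}. We assume \eqref{mean}, and from now on constants may depend on the flow. We take $t_*\ge2$, so that $\Theta\le t_*^C$. The new obstacle is the factor $e^{K(t-s)}$ in \eqref{ZTloss}. It is harmless for gas which has burnt recently, and we will see that older burnt gas stays far behind the flame.

\subsection{Passive transport is slow}

\begin{lemma}\label{lm:slow}
For every $\nu>0$ there exist $\lambda,C>0$ such that, for $a\in\{1,d\}$, $s<t$ and $R\in\R$,
$$\big(P^a_{s,t}\one_{\{|x'-x|\ge R\}}\big)(z)\le Ce^{-\lambda(R-\nu(t-s))}.$$
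\end{lemma}
\textbf{Proof.} We use exponential weights as in \cite{D}. Let $Q=(x_1+[0,1]^k)\times\omega$ and $g(t)=P^a_{s,t}\one_Q$. Let $\xi$ be a unit vector such that $\xi\cdot(x-x_1)=|x-x_1|$, and let $\tilde g(t,z')=e^{\lambda\xi\cdot(x'-x_1)}g(t,z')$ with $\lambda<1/\sqrt k$. With norms in $L^2(\Omega)$,
$$\frac12\frac d{dt}\|\tilde g\|^2=-a\|\nabla\tilde g\|^2+a\lambda^2\|\tilde g\|^2+\lambda\int\xi\cdot u^x\,\tilde g^2 .$$
By \eqref{mean}, we can tile $\Omega$ with equal boxes on which the average of $u^x$ has norm at most $\nu/4$. On each box, we apply the $L^1$ Poincar\'e inequality to $\tilde g^2$. Summing, we get
$$\int\xi\cdot u^x\,\tilde g^2\le\frac\nu4\|\tilde g\|^2+C_\nu\|\tilde g\|\,\|\nabla\tilde g\| .$$
For small $\lambda$, it follows that $\|\tilde g(t)\|\le Ce^{\lambda\nu(t-s)/2}$. Hence
$$g(t,z)\le Ce^{\lambda\nu(t-s)/2-\lambda|x-x_1|},$$
by \eqref{harnack} if $t-s\ge1$, and by \eqref{speed} if $t-s\le1$. Summing over the $x_1\in\mathbb Z^k$ for which $Q$ meets $\{|x'-x|\ge R\}$ gives the result, with $\lambda/2$ in place of $\lambda$. $\Box$

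\subsection{The scalar flame}

\begin{lemma}\label{lm:scalar}
There exist $C_1\ge1$ and $c>0$ with the following property. If $s\geq1$, $L\ge1$ and $\theta(s,z')\ge e^{-L}$, then
$$1-\theta(t,z)\le\tfrac12e^{-c(t-s)}\qquad\text{whenever }t\ge s+C_1(L+|x-x'|).$$
\end{lemma}
\textbf{Proof.} Let $\beta=\min(1/4,1/(4KC_A))$ and $R=\beta(t-s)$. If $C_1$ is large, then $R\ge1$, $|x-x'|\le R/2$ and $L\le(t-s)/(4K)$. By \eqref{chain}, $\theta(s+R,\cdot)\ge e^{-L-C_AR}$ in $E=\{|x''-x'|\le R\}$. Let $\varphi$ solve $\varphi'=\varphi(1-\varphi)/K$ with $\varphi(s+R)=e^{-L-C_AR}$. Then $\varphi\,P^1_{s+R,\cdot}\one_E$ is a sub-solution of \eqref{scalar}. On the one hand,
$$1-\varphi(t)\le e^{L+C_AR-(t-s-R)/K}\le e^{-(t-s)/(4K)} .$$
On the other hand, Lemma \ref{lm:slow} with $\nu=\beta/4$ gives $1-(P^1_{s+R,t}\one_E)(z)\le Ce^{-\lambda\beta(t-s)/4}$. We conclude by adding these two bounds and increasing $C_1$. $\Box$

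\medskip
In particular $\sigma$ is finite. Taking $s=\sigma(z')$ and $L=1$, we get
\begin{gather}
|\sigma(z)-\sigma(z')|\le C_1(1+|x-x'|),\label{lip}\\
1-\theta(t,z)\le\tfrac12e^{-c(t-\sigma(z))}\qquad\text{for }t\ge\sigma(z)+C_1.\label{behind}
\end{gather}
Taking $z'=z$ and $L=\max(1,-\log\theta(s,z))$, we get $\theta(s,z)\le e^{1-(\sigma(z)-s)/C_1}$ for $s\ge1$. Together with Theorem \ref{th:main}(a), this gives
\begin{equation}\label{ahead}
T+Z\le t_*^Ce^{-c(\sigma(z)-t)}\qquad\text{for }1\le t\le t_* .
\end{equation}
For $t\ge\sigma(z)$, this inequality follows directly from Lemma \ref{lm:poly}. Part (a) of Theorem \ref{th:loss} is proved.

\subsection{Sub-solution for $T$ ahead of the flame}

Let $L\ge20C_1$, to be chosen below. In the next two steps, $C$ and $c$ do not depend on $L$.

\subsubsection*{Recently burnt gas is not too cold}

We claim that
\begin{equation}\label{recent}
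Z(t,z)\le t_*^Ce^{-cL}+t_*^Ce^{CL}\,T(t,z)^\gamma\qquad\text{for }1\le t\le\min(t_*,\sigma(z)+2L).
\end{equation}
If $t<8L+1$, this is \eqref{ZTloss} with $s=0$. Otherwise, let $s=t-8L\ge1$. For $|x'-x|\le2L/C_1$, \eqref{lip} gives $\sigma(z')\ge t-4L-C_1\ge s+3L$, so that $Z(s,z')\le t_*^Ce^{-cL}$ by \eqref{ahead}. By Lemma \ref{lm:slow} with $\nu=1/(8C_1)$, the other points contribute at most $Ce^{-cL}$ to $(P^d_{s,t}Z(s))(z)$. Thus \eqref{recent} again follows from \eqref{ZTloss}.

\subsubsection*{The influence of the old burnt gas}

Let $\chi=\one_{\{t\ge\sigma(z)+2L\}}$, and let $g$ solve $\cL_1g=\chi$ with $g(0)=0$, so that $0\le g\le t$. We claim that, for $t\le t_*$ and with $\kappa=Ct_*e^{-cL}$,
\begin{equation}\label{old}
g\le\kappa\theta\quad\text{in }\{t\le\sigma+L\},\qquad (1-\theta)\,g\le\kappa\theta\quad\text{everywhere}.
\end{equation}
Let $t\le\sigma(z)+3L/2$. If $s\le t$ and $\chi(s,z')=1$, then $\sigma(z)-\sigma(z')\ge t-s+L/2$, whence $|x-x'|\ge(t-s+L/2)/C_1-1$ by \eqref{lip}. Duhamel's formula and Lemma \ref{lm:slow} with $\nu=1/C_1$ then give $g(t,z)\le\kappa/2$. By \eqref{behind}, we deduce that $g\le\kappa\theta$ in the strip $\{\sigma+L/2\le t\le\sigma+3L/2\}$.

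By \eqref{lip} and since $L\ge20C_1$, this strip contains a neighborhood of the set of points, with $t>0$, where $\{t\le\sigma+L\}$ meets the closure of its complement. Moreover $\cL_1(g-\kappa\theta)\le0$ where $\chi=0$. Hence the function equal to $(g-\kappa\theta)_+$ in $\{t\le\sigma+L\}$, and to $0$ elsewhere, is a bounded sub-solution for $\cL_1$. It vanishes at $t=0$, so it vanishes identically. This is the first part of \eqref{old}. The second part follows from it if $t\le\sigma+L$, and from \eqref{behind} and $g\le t_*$ otherwise.

\subsubsection*{Comparison}

Let $\delta=1/(4t_*)$. We choose $L=C_2\log t_*$, with $C_2$ so large that $L\ge20C_1$, that $2K^2\kappa\le\delta$, and that the first term in \eqref{recent} is at most $\delta/(2K)$. Then there is $\varepsilon=t_*^{-C}\le e^{-2K}$ such that $KZ+2KT^\alpha\le\delta$ wherever $T\le\varepsilon$, $\chi=0$ and $1\le t\le t_*$. For $1\le t\le t_*$, define
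$$w=\varepsilon\big[(1-2\delta t)\,\theta-2Kg\big]\le\varepsilon\theta .$$
We have $T(1)\ge e^{-K}P^1_{0,1}T_0\ge e^{-2K}\theta(1)\ge w(1)$. On the set $\{w>T\}$, we have $T\le\varepsilon\theta$, and \eqref{basic} gives
$$\cL_1T\ge rT-\delta\varepsilon\theta-2K\varepsilon\chi .$$
On the same set, by \eqref{old},
$$\cL_1w=r(1-\theta)(w+2K\varepsilon g)-2\delta\varepsilon\theta-2K\varepsilon\chi\le rw-\delta\varepsilon\theta-2K\varepsilon\chi .$$
The maximum principle gives $w\le T$. For $t\le\sigma(z)$, we have $2Kg\le\theta/4$ by \eqref{old}, and therefore
\begin{equation}\label{lower}
T\ge\tfrac14\varepsilon\theta\ge t_*^{-C}\theta\qquad\text{for }1\le t\le\min(t_*,\sigma(z)).
\end{equation}
This proves part (b) of Theorem \ref{th:loss}.

\subsection{Behavior behind the flame}

Let $s=\sigma(z)$ and $t_*\ge s+C_3\log t_*$, with $C_3$ large. By \eqref{lower}, $T(s,z)\ge t_*^{-C}$. Let $\eta$ and $\mu$ be as in Lemma \ref{lm:burn}(ii), and set
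$$\beta=\min\Big(\frac12,\frac\mu{4C_A}\Big),\qquad R=\beta(t_*-s),\qquad E=\{|x'-x|\le R\}.$$
By \eqref{chain}, $T(s+R,\cdot)\ge t_*^{-C}e^{-C_AR}$ in $E$. We apply Lemma \ref{lm:burn} from time $s+R$, with $g_0=\one_E$. Then $J\le t_*^Ce^{C_AR}$, so that
$$Je^{-\mu(t_*-s-R)}\le t_*^Ce^{-\mu(t_*-s)/4}.$$
Lemma \ref{lm:slow} with $\nu=\beta/2$ gives $(P^d_{s+R,t_*}\one_E)(z)\ge1-Ce^{-c(t_*-s)}$. Hence $Z(t_*,z)\ge\eta/2$ if $C_3$ is large enough. The proof of Theorem \ref{th:loss} is complete. $\Box$

\section{Boundedness of temperature}\label{sec:bounded}

We now prove Theorem \ref{th:bounded}. Let $M$ be the supremum of $T$ over $[0,t_*]\times\overline\Omega$, and let $m$ be the infimum of $f$ over $\{T\ge M/2\}$. We show that $M$ cannot be large. Constants may depend on $A$, but not on $M$ or $t_*$.

We may assume that $M\ge4Ke^{2K}$, so that $T\le M/4$ for $t\le2$. By \eqref{reg}, there is $\varrho\in(0,1/4)$, independent of $M$, such that $T$ oscillates by at most $M/8$ on each set
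$$Q(t,z)=[t-2\varrho^2,t]\times(B_\varrho(z)\cap\overline\Omega),\qquad 1\le t\le t_* .$$
Let $V$ solve $\cL_1V+V=\one_{\{T\le2M/3\}}$ with $V(0)=0$, so that $0\le V\le1$. We claim that, if $M$ is large enough,
\begin{equation}\label{claim}
Y\le\frac V{8K}\qquad\text{wherever }T\ge\frac{3M}4\text{ and }t\le t_* .
\end{equation}
This claim implies the theorem. Indeed, let $w=T+MV/8$. On $\{w>7M/8\}$ we have $T>3M/4$, whence $\cL_1w\le KMY-MV/8\le0$. The maximum principle gives $w\le7M/8$, which contradicts the definition of $M$.

Fix $(t,z)$ as in \eqref{claim}, and note that $t\ge2$. For $1\le s\le t$, write $\tau=t-s+1$, and call the point $(s,z')$ cold if $T(s,z')\le M/2$. Let
$$R=\inf\Big\{\tau+\frac{|x'-x|^2}\tau:\ (s,z')\text{ is cold}\Big\}.$$
As $(2,z)$ is cold, we have $1\le R\le t-1$.

\subsubsection*{A lower bound for $V$}

If $(s,z')$ is cold, the source of $V$ equals $1$ in $Q(s,z')$. We use Duhamel's formula and \eqref{gauss}, keeping only the times $s'\in[s-2\varrho^2,s-\varrho^2]$, for which $\varrho^2\tau\le t-s'\le\tau$. Optimizing over the cold points, we obtain a constant $C_0$ such that
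\begin{equation}\label{V}
V(t,z)\ge e^{-C_0R}.
\end{equation}

\subsubsection*{Super-solution for $Y$}

Assume that $R>2$. For $1\le\tau\le R/2$, consider
$$\overline Y(s,z')=\exp\Big(\frac{|x'-x|^2}{8d\tau}-\psi(\tau)\Big).$$
A direct computation, with Young's inequality for the drift, gives a constant $C_4$ such that
$$\cL_d\overline Y\ge\Big(\frac{|x'-x|^2}{32d\tau^2}+\psi'(\tau)-C_4\Big)\overline Y .$$
At a cold point, $|x'-x|^2\ge\tau(R-\tau)\ge R\tau/2$. At any other point, $f\ge m$. So $\cL_d\overline Y+f(s,z',T)\overline Y\ge0$ for the choice
$$\psi(\tau)=\int_\tau^{R/2}\Big(\min\Big(m,\frac R{64d\tau'}\Big)-C_4\Big)d\tau' .$$
Since $\overline Y\ge1$ at $\tau=R/2$, the maximum principle gives $Y(t,z)\le e^{-\psi(1)}$. Let $j=\min(R,64dm)$. If $j\ge2$, we integrate the minimum over $[R/j,R/2]$ only, and find
$$\psi(1)\ge\frac R{64d}\log\frac j2-C_4R .$$
Hence there are $R_1$ and $m_1$ such that $\psi(1)\ge C_0R+\log(8K)$ when $R\ge R_1$ and $m\ge m_1$. In view of \eqref{V}, this proves \eqref{claim} when $R\ge R_1$.

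It remains to treat the case $R\le R_1$, in which $V(t,z)\ge e^{-C_0R_1}$. In $Q(t,z)$ we have $T\ge M/2$, and so $\cL_dY+mY\le0$. Multiplying by $Y\zeta^2$, where $\zeta$ is a cut-off function, we get $m\iint Y^2\zeta^2\le C$. The local maximum principle for sub-solutions \cite{L} then gives $Y(t,z)\le Cm^{-1/2}$. As $m\to+\infty$ when $M\to+\infty$, \eqref{claim} holds in this case too. $\Box$

\section{The power of time cannot be removed}\label{sec:sharp}

We prove Proposition \ref{pr:sharp}. Take $\Omega=\R$, $u=-4$, $h=0$ and $f=p(x)T$ with $p=3+2\sech^2x$. The functions $\varphi_\pm=e^{\mp2x}\sech x$ satisfy
$$\varphi_\pm''\pm4\varphi_\pm'+p\,\varphi_\pm=0,\qquad \varphi_\pm\le2e^{\mp x}.$$
Let $T_0=\min(1,\varphi_+)$ and $Y_0=1$. Our hypotheses hold with $K=5$.

\subsubsection*{The single equation}

Let $t_*\ge5$. The function $v_0=\sech x-1/t_*$ satisfies
$$v_0''+(p-4)v_0=(1-2\sech^2x)/t_*\ge-2v_0/t_*\qquad\text{where }v_0>0 .$$
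Hence $v=(4t_*)^{-1}e^{-2t/t_*}e^{-2x}(v_0)_+$ satisfies $\cL_1v\le pv$ where $v>0$. Moreover $v\le T_0$, because $\varphi_+\le4t_*$ on the support of $v$. Lemma \ref{lm:sub}, applied to the scalar solution, gives $\theta(t_*,0)\ge t_*^{-C_*}$ with an absolute constant $C_*$.

\subsubsection*{The system}

Let $d\ge1024N$. By the maximum principle, $T\le\varphi_+$. The integral $I(t)=\int T\varphi_-$ is therefore finite, and $I'=-\int p\,TZ\varphi_-\le0$. Let $t_*$ be large, let $L=N\log t_*$, and assume by contradiction that $I(t_*)\ge e^{-L}$. Since $\int_{|x|\ge L}\varphi_+\varphi_-\le4e^{-2L}$, we have, for all $s\le t_*$,
\begin{equation}\label{mass}
\int_{-L}^LT(s)\varphi_-\ge\frac{I(s)}2,\qquad \int_{-L}^LT(s)\ge\frac{e^{-2L}}4 .
\end{equation}

For each $s\in[1,t_*]$, there is a point of $[s,s+3L]\times[-14L,14L]$ where $Z\ge1/2$. Otherwise, $pY\ge3/2$ in this set. Let $\zeta=\cos\big(\pi(x+4(t-s))/(4L)\big)$ for $|x+4(t-s)|\le2L$, and $\zeta=0$ elsewhere. Then $\frac d{dt}\int T\zeta\ge\int T\zeta$ on $[s,s+3L]$. By \eqref{mass}, $\int T\zeta\ge ce^L$ at time $s+3L$, which contradicts Theorem \ref{th:bounded} for large $t_*$.

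By Theorem \ref{th:bounded} and \eqref{reg}, $Z\ge1/4$ on an interval around this point whose length does not depend on $t_*$. Since $Z_t\ge dZ_{xx}+4Z_x$, the explicit heat kernel gives, for $|x|\le L$,
$$Z(s+4L,x)\ge c\,L^{-1/2}\exp\Big(-\frac{(32L)^2}{4dL}\Big)\ge c\,L^{-1/2}\,t_*^{-1/4}\ge t_*^{-1/2}.$$
With \eqref{mass}, this yields $I'\le-t_*^{-1/2}I$ on $[t_*/2,t_*]$. Hence $I(t_*)\le I(0)e^{-\sqrt{t_*}/2}$, a contradiction for large $t_*$. We conclude that $I(t)\le t^{-N}$ for large $t$, and \eqref{harnack} gives $T(t,0)=O(t^{-N})$. $\Box$

\begin{thebibliography}{99}

\bibitem{A} D.G. Aronson. Non-negative solutions of linear parabolic equations. {\em Ann. Scuola Norm. Sup. Pisa}, 22:607--694, 1968.

\bibitem{BHKR} H. Berestycki, F. Hamel, A. Kiselev, and L. Ryzhik. Quenching and propagation in KPP reaction-diffusion equations with a heat loss. {\em Arch. Ration. Mech. Anal.}, 178:57--80, 2005.

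\bibitem{BHR} E. Bouin, C. Henderson, and L. Ryzhik. The Bramson delay in the non-local Fisher-KPP equation. arXiv:1710.03628.

\bibitem{CQ} X. Chen and Y. Qi. Propagation of local disturbances in reaction diffusion systems modeling quadratic autocatalysis. {\em SIAM J. Appl. Math.}, 69:273--282, 2008.

\bibitem{CX} P. Collet and J. Xin. Global existence and large time asymptotic bounds of $L^\infty$ solutions of thermal diffusive combustion systems on $\R^n$. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 23:625--642, 1996.

\bibitem{CKOR} P. Constantin, A. Kiselev, A. Oberman, and L. Ryzhik. Bulk burning rate in passive-reactive diffusion. {\em Arch. Ration. Mech. Anal.}, 154:53--91, 2000.

\bibitem{D} E.B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. {\em Amer. J. Math.}, 109:319--333, 1987.

\bibitem{DGM} A. Ducrot, T. Giletti, and H. Matano. Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type. arXiv:1907.02592.

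\bibitem{DJ} A. Ducrot and Z. Jin. Spreading speeds for time heterogeneous prey-predator systems with diffusion. {\em Nonlinear Anal. Real World Appl.}, 74, 2023.

\bibitem{FG} M. Freidlin and J. G\"artner. On the propagation of concentration waves in periodic and random media. {\em Soviet Math. Dokl.}, 20:1282--1286, 1979.

\bibitem{G} T. Giletti. KPP reaction-diffusion equations with a non-linear loss inside a cylinder. arXiv:1004.2955.

\bibitem{GRV} P. Gordon, L. Ryzhik, and N. Vladimirova. The KPP system in a periodic flow with a heat loss. {\em Nonlinearity}, 18:571--589, 2005.

\bibitem{HR1} F. Hamel and L. Ryzhik. Non-adiabatic KPP fronts with an arbitrary Lewis number. {\em Nonlinearity}, 18:2881--2902, 2005.

\bibitem{HR2} F. Hamel and L. Ryzhik. Travelling waves for the thermodiffusive system with arbitrary Lewis numbers. {\em Arch. Ration. Mech. Anal.}, 195:923--952, 2010.

\bibitem{HY} A. Haraux and A. Youkana. On a result of K. Masuda concerning reaction-diffusion equations. {\em T\^ohoku Math. J.}, 40:159--163, 1988.

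\bibitem{J} Z. Jin. Spreading speeds for prey-predator systems in a shifting environment: a short proof. arXiv:2606.14059.

\bibitem{KR} A. Kiselev and L. Ryzhik. An upper bound for the bulk burning rate for systems. {\em Nonlinearity}, 14:1297--1310, 2001.

\bibitem{LRR} J. La, J.-M. Roquejoffre, and L. Ryzhik. A uniform bound for solutions to a thermo-diffusive system. arXiv:2304.08922.

\bibitem{L} G.M. Lieberman. {\em Second order parabolic differential equations}. World Scientific, 1996.

\bibitem{MT} K. Masuda and K. Takahashi. Reaction-diffusion systems in the Gierer-Meinhardt theory of biological pattern formation. {\em Japan J. Appl. Math.}, 4:47--58, 1987.

\bibitem{NX} J. Nolen and J. Xin. Asymptotic spreading of KPP reactive fronts in incompressible space-time random flows. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:815--839, 2009.

\bibitem{NR} A. Novikov and L. Ryzhik. Boundary layers and KPP fronts in a cellular flow. {\em Arch. Ration. Mech. Anal.}, 184:23--48, 2007.

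\bibitem{W} W. Wang. Uniform bounds for a thermo-diffusive system beyond exponential growth. arXiv:2609.06741.

\bibitem{ZZ} Y.P. Zhang and A. Zlato\v s. Homogenization for space-time-dependent KPP reaction-diffusion equations and G-equations. arXiv:2202.08254.

\bibitem{Z} A. Zlato\v s. Virtual linearity for KPP reaction-diffusion equations. arXiv:2202.07743.

\end{thebibliography}

\end{document}
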